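# Frozen Condensate Number of Weakly Interacting Bosons in Harmonic Traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that weakly interacting bosons in an isotropic harmonic trap in two or three dimensions are nonergodic throughout the condensed phase, at excitation energies up to order $N^{1+1/d}$. For a weak contact interaction, the ground state occupation fluctuates from eigenstate to eigenstate as strongly as in the ideal gas, whereas a random interaction suppresses these fluctuations exponentially. The occupation remembers its initial value for all times, and a dilute supercooled cloud never condenses into the trap ground state. For finite-range interactions, memory persists even at couplings where the oscillator shells overlap.

## I. Introduction

Kinetic descriptions of a trapped Bose gas presuppose that collisions erase the memory of the initial state. Papenbrock and Bertsch [1] tested this assumption in a two-dimensional harmonic trap. They computed the variance $\delta n_0^2(\lambda)$ of the ground state occupation among the eigenstates of an oscillator shell, for at most 40 bosons and excitation energies up to $10\hbar\omega$. It was much larger than for a random interaction, and it moved toward the ideal gas value when particles were added at fixed energy. Their explanation relied on nearly all atoms being condensed.

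Later work gives a mixed picture. Wigner–Dyson statistics appear within the shells once the known symmetries are resolved [2] (see also [3]), and quantum ergodicity is used to predict long-time correlations of the condensate number [4]. On the other hand, special nonthermal eigenstates exist in the lowest Landau level [5], and the classical field equation shows nonergodic power spectra [6]. Rigorous Bogoliubov theory [7] describes the gas by free quasiparticles even at strong mean-field coupling, but only at excitation energies much smaller than $N$. We know of no earlier proof of nonergodicity for typical states with a macroscopic thermal cloud.

We give such a proof here. It rests on two facts. First, the trap spectrum is integer, so the fractional part of the total energy is a conserved measure of the interaction energy. A related observation underlies prethermalization theorems, which hold for long but finite times [8]. Second, the condensate is much denser than the cloud, a fact familiar from equilibrium theory [9]. Our main estimate shows that the interaction energy determines the condensate number more precisely than its thermal fluctuations. Hence conservation of energy freezes the condensate number.

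Section II defines the models, and Section III states the results. Sections IV and V treat the statistics of a shell and the interaction energy. Sections VI and VII complete the proofs, and Section VIII discusses their scope.

## II. Hamiltonian and Observables

### A. Harmonic Trap

Let $d=2$ or $3$. We use oscillator units and set $k_B=1$. The one-body Hamiltonian is $h=\frac12(-\Delta+x^2-d)$. Its orbitals $\phi_j$, $j\in\mathbb N_0^d$, have energy $E_j=j_1+\dots+j_d$ and angular momentum $j_1-j_2$. For $N$ bosons,

$$H=H_0+\lambda V,\qquad H_0=\sum_jE_j\hat n_j,\qquad V=\sum_{r\ne s}w(x_r-x_s)=\sum_{ijkl}V_{ijkl}\,a_i^\dagger a_j^\dagger a_ka_l. \tag{1}$$

We write $W$ for the resonant part of $V$, consisting of the terms with $E_i+E_j=E_k+E_l$ [2]. We consider two models.

*Contact model.* Here $w=\delta$. As in [1], $H$ is projected on the states with total angular momentum $M=0$ and $H_0\le E_{\max}$. The symbol $\|V\|$ denotes the norm of the projected interaction.

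*Finite-range model.* Here nothing is projected. The potential is even and continuous, and at temperature $T$ it satisfies

$$w\ge0,\qquad \hat w\ge0,\qquad \int w=1,\qquad \int x^2w\le d,\qquad w(0)\le T^2. \tag{2}$$

Normalized Gaussians of any width between $T^{-2/d}$ and $1$ qualify. The range may thus be far below the thermal wavelength.

### B. Condensed Phase

For $j\neq0$ let $\nu_j=(e^{E_j/T}-1)^{-1}$, and put

$$N_T=\sum_{j\ne0}\nu_j\sim\zeta(d)T^d,\qquad E_T=\sum_{j\neq0}E_j\nu_j\sim d\,\zeta(d+1)T^{d+1}.$$

We fix $f>0$ and assume throughout that

$$\bar n\equiv N-N_T\ge fN,\qquad T\ge T_0(d,f), \tag{3}$$

with $T_0$ sufficiently large. This covers $T_0\le T\le\theta T_c$ for any fixed $\theta<1$, where $T_c=(N/\zeta(d))^{1/d}$. Constants $c,C>0$ depend only on $d$ and $f$.

The scale of the thermal fluctuations is

$$\sigma^2=T^2\ln T\quad(d=2),\qquad \sigma^2=T^3\quad(d=3).$$

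Note that $\sigma/T\to\infty$. We shall often use

$$\nu_j\le T\le\sigma\le T^{3/2},\qquad T^2\le CN,\qquad E_T\le CNT. \tag{4}$$

### C. Observables

A *shell* is spanned by the $\Omega$ occupation number states $|\alpha\rangle$ with $N$ particles, $M=0$ and $H_0=E$, where $E$ is even if $d=2$. Its temperature is defined by $E_T=E$. We write $n_0^{(\alpha)}$ for the ground state occupation of $|\alpha\rangle$, and $\delta n_0^2(0)$ for its variance over the shell.

If $\lambda\|V\|\le1/4$, exactly $\Omega$ eigenstates $\Psi$ of the contact model have energies $E_\Psi$ within $1/2$ of $E$. Following [1], we set $n_0^{(\Psi)}=\langle\Psi|\hat n_0|\Psi\rangle$ and

$$\delta n_0^2(\lambda)=\frac1\Omega\sum_\Psi\big(n_0^{(\Psi)}\big)^2-\Big(\frac1\Omega\sum_\Psi n_0^{(\Psi)}\Big)^2.$$

An interaction drawn from the Gaussian orthogonal ensemble gives $\delta n_0^2(\lambda)/\delta n_0^2(0)=2/(\Omega+2)$ [1]. This is exponentially small, since $\Omega\ge e^{cT^d}$ (Section IV). Finally, $\hat n_0(t)=e^{iHt}\hat n_0e^{-iHt}$.

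## III. Results

### A. Contact Interaction

**Theorem 1.** *Consider the contact model with any $E_{\max}\ge E$ and $0<\lambda\le\|V\|^{-2}$. For every orthonormal choice of eigenstates,*

$$\big|\delta n_0^2(\lambda)-\delta n_0^2(0)\big|\le CT^2, \tag{5}$$

*and for every time $t$,*

$$\frac1\Omega\sum_\alpha\langle\alpha|\big(\hat n_0(t)-n_0^{(\alpha)}\big)^2|\alpha\rangle\le CT^2. \tag{6}$$

*Moreover $\delta n_0^2(0)\ge c\sigma^2$. Hence, uniformly in $N$,*

$$\frac{\delta n_0^2(\lambda)}{\delta n_0^2(0)}=\begin{cases}1+O(1/\ln T),&d=2,\\ 1+O(1/T),&d=3.\end{cases} \tag{7}$$

Complete loss of memory would make the left side of (6) equal to $2\delta n_0^2(0)\gg T^2$. By both measures, nonergodicity is asymptotically maximal, however large the fixed thermal fraction is. We shall see that $\|V\|\le CN^2(1+E_{\max})^{d/2}$, so the allowed coupling is only polynomially small.

Far from equilibrium the effect is macroscopic. Let $\rho_\alpha(x)=\sum_{j\ne0}n_j|\phi_j(x)|^2$ be the density of excited atoms in $|\alpha\rangle$.

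**Theorem 2.** *Under the hypotheses of Theorem 1, every state $|\alpha\rangle$ of the shell satisfies, for all $t$,*

$$\langle\alpha|\hat n_0(t)|\alpha\rangle\le n_0^{(\alpha)}+C\sqrt{N\|\rho_\alpha\|_\infty}+C. \tag{8}$$

For example, place $m$ atoms in each orbital with $1\le E_j\le K$. Fix a large $m$ and let $K\to\infty$. Then $N\asymp mK^d$ and $T\asymp m^{1/(d+1)}K$, so the equilibrium condensate fraction is $1-O(m^{-1/(d+1)})$. But Eq. (16) below gives $\rho_\alpha\le CmK^{d/2}$. The ground state therefore never holds more than $Cm^{1/4}N^{3/4}$ atoms on average.

### B. Finite-Range Interaction

The next result allows much larger couplings. Define

$$\eta=\lambda N\big(T+\sqrt{N/T}\big).$$

When $T$ is of order $T_c$, one has $\eta\asymp\lambda NT$.

**Theorem 3.** *Consider the finite-range model with $0<\eta\le c$. There are numbers $\mu=2\lambda\bar nV_{0000}[1+O(\lambda N)]$ and $E_*$ such that the following hold for every $L>0$.*

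*(a) Draw an eigenstate $\Psi$ of $H$ with weight $\propto e^{-E_\Psi/T}$, and let $n$ be the result of measuring $\hat n_0$. Then*

$$\Pr\Big[\operatorname{dist}\Big(n-\frac{E_\Psi-E_*}{\mu},\ \mu^{-1}\mathbb Z\Big)\ge LT\Big]\le C\big(L^{-2}+\sqrt\eta\big).$$

*(b) Draw an $N$-particle trap eigenstate $|\alpha\rangle$ with its ideal gas Boltzmann weight. Evolve it with $H$ for an arbitrary time, and let $n$ be the result of measuring $\hat n_0$. Then*

$$\Pr\big[\operatorname{dist}\big(n-n_0^{(\alpha)},\ \mu^{-1}\mathbb Z\big)\ge LT\big]\le C\big(L^{-2}+\sqrt\eta\big).$$

*(c) In the setting of (b),*

$$\Pr\big[\,|n-n_0^{(\alpha)}|\ge LT\big]\le C\big(L^{-2}+\sqrt\eta+(\lambda N\sigma)^2\big).$$

The interaction broadens a shell to a width of order $\lambda N\sigma$. Part (c) says that $n_0$ is frozen as long as this width is small. When $\lambda N\sigma\gg1$ but $\eta\ll1$, many shells overlap. Part (b) still confines $n_0$ to a comb, fixed by the initial state, that covers only a fraction $O(L\eta)$ of the axis. In three dimensions at $T\asymp T_c$, this regime is $N^{-1/2}\ll\lambda N\ll N^{-1/3}$. Thus resolved shells are not necessary for nonergodic behavior, a point left undecided in [1].

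## IV. Statistics of an Energy Shell

Let $\langle\cdot\rangle_T$ be the Gibbs state of the excited modes alone. In it the $n_j$, $j\ne0$, are independent geometric variables with means $\nu_j$. Put $N_+=\sum_{j\neq0}n_j$ and $D=N_T-N_+$. On $N$-particle states, $D=\hat n_0-\bar n$.

We write $\|Y\|_T^2=\langle Y^\dagger Y\rangle_T$. Similarly, $\|Y\|_{\rm sh}^2$ and $\|Y\|_{\rm can}^2$ are the averages of $Y^\dagger Y$ over the shell and over the ideal canonical ensemble.

Wick ordering $:\cdots:$ will mean subtracting all contractions $\langle a_i^\dagger a_j\rangle_T=\nu_j\delta_{ij}$ of excited modes. By Wick's theorem, distinct ordered monomials are orthogonal for $\|\cdot\|_T$, and

$$\Big\|:\!\prod_j (a_j^\dagger)^{p_j}a_j^{q_j}\!:\Big\|_T^2=\prod_jp_j!\,q_j!\,(1+\nu_j)^{p_j}\nu_j^{q_j}. \tag{9}$$

**Lemma 1.** *Every polynomial $Y$ of degree at most four in the excited-mode operators satisfies $\|Y\|_{\rm sh},\|Y\|_{\rm can}\le C\|Y\|_T$. Moreover, as $T\to\infty$,*

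$$\frac{\delta n_0^2(0)}{\sigma^2}\to\kappa_d,\qquad \kappa_2=1,\qquad\kappa_3=\zeta(2)-\frac{3\zeta(3)^2}{4\zeta(4)}>0 .$$

These ideal gas asymptotics are known without the restriction on $M$ [10]. We derive them along with the operator bound, using the conditioning method of [11].

*Proof.* **Moments.** Replacing sums by integrals gives, for $r=0,1,2$,

$$\sum_{j\ne0}E_j^r\,\nu_j(1+\nu_j)\sim\frac{(d+r-1)!}{(d-1)!}\,\zeta(d+r-1)\,T^{d+r}. \tag{10}$$

The exception is $d=2$, $r=0$, where the sum is asymptotic to $T^2\ln T$. Since $\langle(n_j-\nu_j)^4\rangle_T\le C(\nu_j+\nu_j^4)$, we also have

$$\sum_j\langle(n_j-\nu_j)^4\rangle_T\le CT^4,\qquad\sum_jE_j^4\langle(n_j-\nu_j)^4\rangle_T\le CT^{d+4}. \tag{11}$$

In particular $\|D\|_T\le C\sigma$ and $\|D^2\|_T\le C\sigma^2$.

**Characteristic functions.** Set $q_j=(j_1,j_2)$ for $d=2$ and $q_j=(E_j,j_1-j_2)$ for $d=3$. In both cases $j\mapsto q_j$ extends to a linear map of $\mathbb Z^d$ onto $\mathbb Z^2$. Let $S=\sum_jn_jq_j$ and $s=\langle S\rangle_T$. The shell ensemble is obtained by conditioning on $S=s$ and $N_+\le N$. The canonical ensemble is obtained by conditioning on $N_+\le N$ only.

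Let $\ell=\lceil T\rceil$ and consider the five disjoint cubes

$$B_a=\{j:\ a\ell\le j_i<(a+1)\ell\ \text{ for all } i\},\qquad a=1,\dots,5.$$

On them $c\le\nu_j\le C$, and therefore

$$|\langle e^{i\xi n_j}\rangle_T|=[1+2\nu_j(1+\nu_j)(1-\cos\xi)]^{-1/2}\le e^{-c(1-\cos\xi)}.$$

For $\theta\in[-\pi,\pi]^2$ write $\theta\cdot q_j=\psi\cdot j$. Since the lattice map is onto, $\operatorname{dist}(\psi,2\pi\mathbb Z^d)\ge c|\theta|$. For any real $u$, summing geometric series gives

$$\sum_{j\in B_a}[1-\cos(\psi\cdot j+u)]\ge\ell^d\Big(1-\prod_i\Big|\frac{\sin(\ell\psi_i/2)}{\ell\sin(\psi_i/2)}\Big|\Big)\ge cT^d\min(1,T^2|\theta|^2).$$

Consequently

$$\prod_{j\in B_a}\big|\langle e^{i(\theta\cdot q_j+u)n_j}\rangle_T\big|\le\exp\big[-cT^d\min(1,T^2|\theta|^2)\big]. \tag{12}$$

By Fourier inversion, $\sum_{j\in B_a}n_jq_j$ takes any given value with probability at most $CT^{-d-2}$.

**Local limit.** By (11) and Lyapunov's theorem, the vector $(D/\sigma,\,(S-s)/T^{1+d/2})$ converges to a Gaussian. Its $S$-part is nondegenerate by (12). The symmetry $j_1\leftrightarrow j_2$ makes $M$ uncorrelated with $D$ and $H_0$. By (10), the limiting variance of $D/\sigma$ at fixed $S$ is therefore $\kappa_d$. Fourier inversion in $S$, with (12) as the dominating function, yields

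$$T^{d+2}\big\langle e^{iuD/\sigma}\,\mathbf 1_{S=s}\big\rangle_T\to p_d\,e^{-\kappa_du^2/2},\qquad p_d>0. \tag{13}$$

In particular $\Pr(S=s)\ge cT^{-d-2}$.

**Comparison.** Suppose $F\ge0$ does not depend on the occupations in one of the cubes. Summing over those occupations first gives $\langle F\,|\,S=s\rangle_T\le C\langle F\rangle_T$.

Now expand $Y$ in Wick-ordered monomials. Each involves at most four modes, so it avoids at least one cube. Thus $Y=\sum_{a=1}^5Y_a$, where $Y_a$ acts trivially on the modes in $B_a$. By orthogonality, $\|Y_a\|_T\le\|Y\|_T$. Taking $F(\alpha)=\|Y_a|\alpha\rangle\|^2$ proves the norm bound for the ensemble conditioned on $S=s$.

Applied to $Y=D$, this bound and Chebyshev's inequality show that $N_+>N$ has probability at most $C\sigma^2/\bar n^2\to0$. This holds with or without the condition $S=s$. The further conditioning on $N_+\le N$ therefore costs at most a factor of two.

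Finally, (13) and the bound $\|D^2\|_{\rm sh}\le C\sigma^2$ give convergence of the variance. ∎

Each state of the shell has Gibbs probability at most $e^{-E/T}$. Hence $\Omega\ge cT^{-d-2}e^{E/T}\ge e^{cT^d}$, as claimed in Section II.

## V. Interaction Energy

For later use we allow a general orthonormal basis $\varphi_j$ with real $\varphi_0=\varphi$. In this section, mode operators, matrix elements and ensembles refer to that basis. Put

$$p=|\varphi\rangle\langle\varphi|,\qquad Q=1-p,\qquad \gamma=\sum_{j\ne0}\nu_j|\varphi_j\rangle\langle\varphi_j|,\qquad G=(1-\Delta)^{-1}.$$

We assume

$$\|\varphi\|_1+\|\varphi\|_\infty\le C,\qquad\gamma(x,x)\le CT^{3/2},\qquad\gamma\le CTG. \tag{14}$$

The trap orbitals satisfy (14). The last inequality follows from

$$\gamma\le2T(1+h)^{-1},\qquad 1-\Delta\le4(1+h). \tag{15}$$

For the density bound we use Mehler's formula,

$$e^{-th}(x,x)=[\pi(1-e^{-2t})]^{-d/2}e^{-x^2\tanh(t/2)}. \tag{16}$$

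It gives $(e^{-th}-p)(x,x)\le Ct^{-3/2}$ for $t\le1$. For $t\ge1$, the spectral gap gives $(e^{-th}-p)(x,x)\le e^{1-t}e^{-h}(x,x)\le Ce^{-t}$. Summing $\gamma=\sum_{k\ge1}(e^{-kh/T}-p)$ gives the claim.

Let $v=V_{0000}$ and $u=Q[(w*\varphi^2)\varphi]$. The terms of $V$ with exactly one excited-mode operator are

$$V_1=2a_0^\dagger\hat n_0\,a(u)+\text{h.c.}$$

**Lemma 2.** *Under (2) and (14) there is a number $b$ with $|b|\le CNT^{3/2}$ such that*

$$V=v\bar n(\bar n-1)+b+2v\bar nD+V_1+R,\qquad\|R\|_{\rm sh},\ \|R\|_{\rm can}\le CNT. \tag{17}$$

*For $w=\delta$ and the trap orbitals, the same holds with $W$ in place of $V$ and without $V_1$.*

The term $2v\bar nD$ fluctuates by an amount of order $N\sigma$, which dominates $R$.

*Proof.* On an occupation number state, each factor $a_0$ or $a_0^\dagger$ contributes at most $\sqrt{N+2}$ to the norm. By Lemma 1 it then suffices to estimate the excited-mode factors in $\|\cdot\|_T$.

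Write $d\Gamma(A)$ for the second quantization of a one-body operator $A$. Wick ordering gives

$$V=\;:\!V\!:+\,2:\!d\Gamma(U)\!:+\operatorname{Tr}U\gamma .$$

Here $U$ is the Hartree–Fock potential of the cloud. It is the sum of multiplication by $\int w(x-y)\gamma(y,y)\,dy$ and the operator with kernel $w(x-y)\gamma(x,y)$. The Schur test gives $\|U\|\le CT^{3/2}$.

**Mean field of the cloud.** Set $b=2U_{00}\bar n+\operatorname{Tr}U\gamma$. What remains of $:\!d\Gamma(U)\!:$ is

$$U_{00}D+[a_0^\dagger a(QU\varphi)+\text{h.c.}]\,+:\!d\Gamma(QUQ)\!:.$$

By (9) and (10), these terms have norms at most $CT^{3/2}\sigma$, $C\sqrt N\,T^2$ and $CT^{3/2}\sigma$. All are $O(NT)$ by (4).

**Condensate.** The part of $:\!V\!:$ without excited-mode operators is

$$v\hat n_0(\hat n_0-1)=v\bar n(\bar n-1)+2v\bar nD+v(D^2-D).$$

The last term has norm $O(\sigma^2)=O(NT)$.

**Remaining terms.** Apart from $V_1$, every other term of $:\!V\!:$ has at least two excited indices. By (9), its squared norm is at most a constant times a sum of boundedly many expressions

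$$\begin{aligned}I&=\sum_{ijkl}|V_{ijkl}|^2A_1(i)A_2(j)A_3(k)A_4(l)=\operatorname{Tr}\,[w(A_1\otimes A_2)w(A_3\otimes A_4)]\\&=\int w(x-y)\,w(x'-y')\,A_1(x,x')A_2(y,y')A_3(x',x)A_4(y',y).\end{aligned} \tag{18}$$

Here $A(i)$ denotes the eigenvalue of $A$ on $\varphi_i$. A condensate index contributes $A=Np$, and an excited annihilator contributes $A=\gamma$. An excited creator contributes $A=1$ or $A=\gamma$.

Both $\gamma$ and $Np$ have trace at most $N$ and kernels bounded by $CN$. The kernel of $\gamma$ is even bounded by $CT^{3/2}$. We show that $I\le CN^2T^2$ in each of four cases.

(i) *Two identities.* Then

$$I=\int w(x-y)^2A_3(x,x)A_4(y,y)\le CN^2\int w^2\le CN^2w(0)\le CN^2T^2.$$

(ii) *One identity*, say $A_1$. Then

$$I=\int w(x-y)w(x-y')A_2(y,y')A_3(x,x)A_4(y',y),$$

and at least one factor is $\gamma$. Bound that factor by $CT^{3/2}$ and a second one by $CN$. Integrate the third using $2|A(y,y')|\le A(y,y)+A(y',y')$ and $\int w=1$. This gives $I\le CN^2T^{3/2}$.

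(iii) *No identity and at least one factor $Np$.* At least two factors are then $\gamma$. The trace in (18) is monotone in each positive operator $A_i$, so we may replace these two by $CTG$. Keep one factor $Np$ and bound the fourth kernel by $CN$.

At fixed $x-y$ and $x'-y'$, the remaining integral has the form

$$\int|\varphi(x+z_1)\varphi(x'+z_2)|\,G(x-x'+z_3)\,G(x-x'+z_4)\,dx\,dx'\le\|\varphi\|_1\|\varphi\|_\infty\|G\|_2^2.$$

The function $G(x)$ is square integrable for $d\le3$. Hence $I\le CN^2T^2$.

(iv) *Four factors $\gamma$.* Bounding $A_2$ and $A_4$ pointwise gives $I\le CT^3\operatorname{Tr}\gamma^2\le CT^3\sigma^2\le CN^2T^2$.

This proves (17).

**Contact interaction.** Passing from $V$ to $W$ removes $V_1$ and otherwise only deletes nonnegative terms from sums such as (18). Except in case (i), the estimates used only $w\ge0$ and $\int w=1$. They extend to $w=\delta$ by Fatou's lemma.

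In case (i) the resonant sum equals $\operatorname{Tr}[\bar w^2(A_3\otimes A_4)]$, where

$$\bar w=2^{-d/2}\sum_n\pi_n\,\delta(r)\,\pi_n,\qquad r=(x_1-x_2)/\sqrt2 .$$

Here $\pi_n$ projects on level $n$ of the relative oscillator. By (16), $\sum_nz^n\pi_n(0,0)=[\pi(1-z^2)]^{-d/2}$, so

$$\|\pi_n\delta\pi_n\|=\pi_n(0,0)\le C(1+n)^{d/2-1}. \tag{19}$$

Thus $\bar w^2\le C(1+h\otimes1+1\otimes h)$. The trace is at most $C(N^2+NE_T)\le CN^2T$. ∎

## VI. Resolved Shells

Summing (19) over $n\le E_{\max}$ gives $\|V\|\le CN^2(1+E_{\max})^{d/2}$. The fully condensed state gives $\|V\|\ge vN(N-1)$, where now $v=(2\pi)^{-d/2}$. Under the hypothesis of Theorem 1 we therefore have

$$\epsilon\equiv2\lambda\|V\|\le CN^{-2}.$$

### A. Proof of Theorem 1

Let $P$ project on the shell and $\Pi$ on the $\Omega$ eigenstates $\Psi$. We have $|E_\Psi-E|\le\lambda\|V\|$ and

$$(H_0-E)\Psi=(E_\Psi-E-\lambda V)\Psi. \tag{20}$$

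Since $H_0$ has integer spectrum, $\|(1-P)\Psi\|\le\epsilon$. It follows that $\|P-\Pi\|_{\rm HS}\le\sqrt{2\Omega}\,\epsilon$ in Hilbert–Schmidt norm, and $\|P-\Pi\|_1\le2\Omega\epsilon$ in trace norm.

Put $e_\Psi=(E_\Psi-E)/\lambda$. Applying $P$ to (20) and using $PVP=WP$ gives

$$\|(W-e_\Psi)P\Psi\|=\|PV(1-P)\Psi\|\le2\lambda\|V\|^2\le2.$$

By Lemma 2 there is a number $x_\Psi$, affine in $E_\Psi$, such that

$$W-e_\Psi=2v\bar n(\hat n_0-x_\Psi)+R.$$

Since $\sum_\Psi\|RP\Psi\|^2\le\Omega\|R\|_{\rm sh}^2$ and $\bar n\ge fN$, we obtain

$$\frac1\Omega\sum_\Psi\|(\hat n_0-x_\Psi)P\Psi\|^2\le CT^2.$$

Moving $x_\Psi$ to the nearest point of $[0,N]$ can only decrease each term. Restoring the component $(1-P)\Psi$ then changes each norm by at most $N\epsilon$. The mean minimizes the mean square deviation, so

$$\frac1\Omega\sum_\Psi\big\|(\hat n_0-n_0^{(\Psi)})\Psi\big\|^2\le CT^2. \tag{21}$$

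The variance of $\hat n_0$ in the state $\Pi/\Omega$ equals $\delta n_0^2(\lambda)$ plus the left side of (21). It differs from the variance $\delta n_0^2(0)$ in the state $P/\Omega$ by $O(N^2\epsilon)=O(1)$. This proves (5), and Lemma 1 then gives (7).

For the dynamics, let $J=\sum_\Psi n_0^{(\Psi)}|\Psi\rangle\langle\Psi|$. Both $J$ and $\Pi$ commute with $H$. By (21),

$$\|(\hat n_0(t)-\hat n_0)P\|_{\rm HS}\le2\|(\hat n_0-J)\Pi\|_{\rm HS}+N\|P-\Pi\|_{\rm HS}\le CT\sqrt\Omega.$$

This is (6). ∎

### B. Proof of Theorem 2

Since $e^{-2\pi iH_0}=1$, the Dyson expansion over one trap period gives

$$\Big\|W-\frac{i}{2\pi\lambda}\big(e^{-2\pi iH}-1\big)\Big\|\le\pi\lambda\|V\|^2\le\pi.$$

The subtracted operator commutes with $H$. Hence $\|W(t)-W\|\le2\pi$ for all $t$.

Next, $W$ is a sum of positive terms:

$$W=\sum_{K\ge0}\int B_K(x)^\dagger B_K(x)\,dx,\qquad B_K(x)=\sum_{E_k+E_l=K}\phi_k(x)\phi_l(x)\,a_ka_l .$$

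Keeping only $K=0$ gives $W\ge v\hat n_0(\hat n_0-1)$.

In the initial state, with $n_0=n_0^{(\alpha)}$,

$$\langle\alpha|W|\alpha\rangle\le vn_0(n_0-1)+4n_0\!\int\phi_0^2\rho_\alpha+2\!\int\rho_\alpha^2\le vn_0(n_0-1)+4N\|\rho_\alpha\|_\infty.$$

Combining the three bounds yields

$$\langle\alpha|(\hat n_0(t)-\tfrac12)^2|\alpha\rangle\le(n_0-\tfrac12)^2+\frac{4N\|\rho_\alpha\|_\infty+2\pi}{v},$$

which implies (8). ∎

## VII. Overlapping Shells

We now prove Theorem 3. Write $g=\lambda N$, so that $gT\le\eta$ and $g^2N\le\eta^2T$. The term $V_1$ in (17) is too large to neglect, so we first cancel it by a change of orbitals.

### A. Dressed Orbitals

Let $\varphi\ge0$ be the normalized minimizer of the Hartree functional

$$\langle\varphi,h\varphi\rangle+\lambda\bar n\langle\varphi^2,w*\varphi^2\rangle.$$

Put $e=\langle\varphi,h\varphi\rangle$ and $v=\langle\varphi^2,w*\varphi^2\rangle$. Then

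$$h_\varphi\varphi=\mu\varphi,\qquad h_\varphi=h+2\lambda\bar n\,w*\varphi^2,\qquad\mu=e+2\lambda\bar nv. \tag{22}$$

The trial state $\phi_0$ shows that $e,\mu\le Cg$. Young's and Sobolev's inequalities then give $\|(w*\varphi^2)\varphi\|_2\le\|\varphi\|_6^3\le C$. Equation (22) implies $\|h\varphi\|_2\le Cg$. Since $h$ has gap one,

$$\|(1+h)(\varphi-\phi_0)\|_2\le Cg,\qquad e\le Cg^2. \tag{23}$$

For $d\le3$, the norm $\|(1+h)\,\cdot\,\|_2$ controls the $L^1$ and $L^\infty$ norms. Thus $v=V_{0000}+O(g)$, with $V_{0000}$ taken in the trap orbitals. By (2) and Jensen's inequality,

$$V_{0000}=(2\pi)^{-d/2}\int w(z)e^{-z^2/2}dz\ge c.$$

So $\mu$ has the stated form, and $\mu\asymp g$.

Let $\mathcal R$ be the rotation in the plane of $\phi_0$ and $\varphi$ that maps $\phi_0$ to $\varphi$. By (23), $\|(1+h)(\mathcal R^{\pm1}-1)\|\le Cg$. Set

$$\varphi_j=\mathcal R\phi_j,\qquad \tilde h=\mathcal Rh\mathcal R^{-1},\qquad h'=h-\tilde h.$$

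The operator $h'$ has rank at most four and norm $O(g)$.

The new basis satisfies (14). Indeed, $1+\tilde h\ge\frac12(1+h)$ gives the operator bound. The density bound follows from that for the trap orbitals, because $\nu_j\le T$ and $\mathcal R-1$ is bounded from $L^2$ to $L^\infty$.

Tildes will mark operators and states built from the $\varphi_j$. The norm $\|\cdot\|_{\rm can}$ now refers to $\tilde\varrho_0\propto e^{-\tilde H_0/T}$.

Since $\tilde h\varphi=0$, Eq. (22) gives $h'\varphi=e\varphi-2\lambda\bar nu$. Therefore

$$d\Gamma(h')+\lambda V_1=e\tilde n_0+2\lambda\big[\tilde a_0^\dagger\tilde D\,a(u)+\text{h.c.}\big]+d\Gamma(Qh'Q).$$

The last term has norm $O(gT)$, because $h'$ has bounded rank and $\nu_j\le T$. On an occupation number state, the bracket has squared norm at most

$$CN(|D|+1)^2\sum_j|u_j|^2(n_j+1),\qquad u_j=\langle\varphi_j,u\rangle.$$

By the Cauchy–Schwarz inequality, this averages to at most $CN\sigma^2T\le CN^2T^2$.

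Combining these bounds with Lemma 2 gives

$$H=\tilde H_0+\mu\tilde D+c_1+X,\qquad\|X\|_{\rm can}\le CgT, \tag{24}$$

where $c_1=e\bar n+\lambda v\bar n(\bar n-1)+\lambda b$.

The operator $|\phi_0\rangle\langle\phi_0|-p$ has rank at most two, norm $O(g)$, and expectation $O(g^2)$ in $\varphi$. Splitting it into blocks with respect to $p$ and $Q$ gives

$$\|\hat n_0-\tilde n_0\|_{\rm can}\le C\big(g^2N+g\sqrt{NT}+gT\big)\le CT. \tag{25}$$

### B. Comparison with the Stationary State

Let $\varrho=e^{-H/T}/Z$ and $\varrho_0=e^{-H_0/T}/Z_0$. We claim that

$$\|\tilde\varrho_0-\varrho_0\|_1+\|\tilde\varrho_0-\varrho\|_1\le C\sqrt\eta. \tag{26}$$

By Pinsker's inequality, it suffices to bound the two relative entropies by $C\eta$. The first is

$$\mathcal S(\tilde\varrho_0\|\varrho_0)=T^{-1}\operatorname{Tr}\tilde\varrho_0\,d\Gamma(h')\le C(g^2N/T+g)\le C\eta.$$

For the second, $\hat w\ge0$ gives Onsager's inequality [12],

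$$H\ge d\Gamma(h_\varphi)-\lambda v\bar n^2-gw(0).$$

Since $h_\varphi\ge h$ and $\mu<1$, the lowest eigenvalue of $h_\varphi$ is $\mu$. Its other eigenvalues are at least the corresponding $E_j$. Hence

$$\ln\frac Z{Z_0}\le\frac{\lambda v\bar n^2-\mu\bar n+gT^2}{T}+\ln\big\langle e^{-\mu D/T}\big\rangle_{\rm can}.$$

The exponential increases with $N_+$, so dropping the condition $N_+\le N$ only raises its mean. The modes are then independent, and $\mu\nu_j/T\le\mu\ll1$. The logarithm is therefore at most $C\mu^2\sigma^2/T^2\le C\eta$.

Finally, $c_1+\lambda v\bar n^2-\mu\bar n=\lambda(b-v\bar n)=O(gT^{3/2})$. With (24), this gives

$$\mathcal S(\tilde\varrho_0\|\varrho)=\frac{\operatorname{Tr}\tilde\varrho_0(H-\tilde H_0)}T+\ln\frac Z{Z_0}\le C\Big(gT+\frac{g\sigma}T+\eta\Big)\le C\eta.$$

This proves (26).

### C. Fractional Part of the Energy

Put $E_*=c_1-\mu\bar n$. For integers $k\ge0$ define

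$$\Delta_k=e^{2\pi ik(H-E_*)}-e^{2\pi ik\mu\hat n_0}.$$

A dressed occupation state $|\tilde\alpha\rangle$ is an eigenvector of $\tilde n_0$, and also of $\tilde H_0$ with an integer eigenvalue. By (24), the spectral theorem and $|e^{ix}-e^{iy}|\le|x-y|$,

$$\|\Delta_k|\tilde\alpha\rangle\|\le2\pi k\,\big(\|X|\tilde\alpha\rangle\|+\mu\|(\hat n_0-\tilde n_0)|\tilde\alpha\rangle\|\big).$$

We square this and average, using (24) and (25). Since $\|\Delta_k\|\le2$, Eq. (26) transfers the result to $\varrho$:

$$\operatorname{Tr}\varrho\,\Delta_k^\dagger\Delta_k\le C\big[(k\mu T)^2+\sqrt\eta\big]. \tag{27}$$

The left side equals $\mathbb E|e^{2\pi ikx}-1|^2$ for the random variable $x=E_\Psi-E_*-\mu n$ in part (a).

For part (b), note that the first term of $\Delta_k$ is conserved. Therefore

$$Y_k\equiv e^{2\pi ik\mu\hat n_0(t)}-e^{2\pi ik\mu\hat n_0}=\Delta_k-\Delta_k(t).$$

Because $\varrho$ is stationary, $\operatorname{Tr}\varrho\,Y_k^\dagger Y_k$ is at most four times the left side of (27), for every $t$. Since $\|Y_k\|\le2$, Eq. (26) transfers this bound to $\varrho_0$. Moreover $\operatorname{Tr}\varrho_0Y_k^\dagger Y_k=\mathbb E|e^{2\pi ikx}-1|^2$ for $x=\mu(n-n_0^{(\alpha)})$.

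In both cases, take $K=\lceil(\mu LT)^{-1}\rceil$. Whenever $\operatorname{dist}(x,\mathbb Z)\ge\mu LT$,

$$\frac1K\sum_{k=0}^{K-1}|e^{2\pi ikx}-1|^2\ge2-\frac1{K\operatorname{dist}(x,\mathbb Z)}\ge1.$$

Every $k$ in this sum satisfies $k\mu T<1/L$. Taking expectations proves (a) and (b).

For (c), Eq. (26) and the stationarity of $\varrho$ show that the evolved ensemble stays within $C\sqrt\eta$ of $\varrho_0$ in trace norm. By Chebyshev's inequality, both $n$ and $n_0^{(\alpha)}$ are closer than $1/(4\mu)$ to $\bar n$, except with probability $C(\mu^2\sigma^2+\sqrt\eta)$. When they are, the distance in (b) equals $|n-n_0^{(\alpha)}|$. This proves (c). ∎

## VIII. Conclusion

The nonergodic behavior observed in [1] is not confined to few particles or to nearly pure condensates. At weak coupling it extends over the condensed phase in two and three dimensions, and it lasts for all times. The condensate number stays within $O(T)$ of its initial value, which is small compared with its thermal spread $\sigma$. At $T\asymp T_c$, memory of its value modulo $1/\mu$ survives for all $\lambda N\ll1/T$.

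Our theorems show that $n_0$ is approximately a function of the fractional part of the energy. They are therefore compatible with the level repulsion found in [2], and they do not exclude eigenstate thermalization in energy windows much narrower than $\mu T$. What fails is equilibration over a shell, or over any window of width $\hbar\omega$.

Theorem 2 also bears on condensate growth. It was suggested in [1] that golden-rule kinetics overestimates the formation time at small $\lambda$. For the dilute clouds of Section III and $\lambda\le\|V\|^{-2}$, macroscopic occupation of the trap ground state does not develop at all.

The results have limits. They are asymptotic, with logarithmic convergence in two dimensions, and do not reproduce the small-system numbers of [1]. They use the integer spectrum of the trap. They also require $\lambda N\ll1$, so ergodicity of a thermal condensate at $\lambda N\gtrsim1$ remains open.

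## References

[1] T. Papenbrock and G. F. Bertsch, arXiv:cond-mat/9807363.

[2] B. Craps, M. De Clerck, O. Evnin and S. Khetrapal, arXiv:1903.04974.

[3] M. Talib and M. A. H. Ahsan, arXiv:2508.01729.

[4] A. Sinatra, Y. Castin and E. Witkowska, arXiv:cond-mat/0610644.

[5] M. De Clerck and O. Evnin, arXiv:2003.03684; B. Craps, M. De Clerck, O. Evnin and M. Pavlov, arXiv:2407.07675.

[6] A. Biasi, O. Evnin and B. A. Malomed, arXiv:2304.10308.

[7] P. Grech and R. Seiringer, arXiv:1205.5259; P. T. Nam and A. Triay, arXiv:2106.11949.

[8] D. Abanin, W. De Roeck, W. W. Ho and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[9] M. Naraschewski and D. M. Stamper-Kurn, arXiv:cond-mat/9803216; A. Deuchert, R. Seiringer and J. Yngvason, arXiv:1803.05180.

[10] P. Navez, D. Bitouk, M. Gajda, Z. Idziaszek and K. Rzążewski, Phys. Rev. Lett. **79**, 1789 (1997); M. Holthaus, E. Kalinowski and K. Kirsten, arXiv:cond-mat/9804171. For the canonical ensemble, see S. Chatterjee and P. Diaconis, arXiv:1306.3625.

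[11] B. Fristedt, Trans. Amer. Math. Soc. **337**, 703 (1993).

[12] L. Onsager, J. Phys. Chem. **43**, 189 (1939).
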